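# A short proof of the minimax rate for nonparametric classification with missing data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sell, Berrett and Cannings determined, up to a polylogarithmic factor, the minimax excess risk for binary classification with partially observed training features, when some terms in an anova decomposition of the regression function vanish. We give a short, self-contained proof of their theorem. The lower bound comes from one construction, which covers light and heavy tails, any number of interaction terms and every sample size. The upper bound comes from one pointwise deviation inequality for a nearest neighbour rule that uses the same number of neighbours for every observation pattern. The argument needs weaker conditions on the parameters and removes the logarithmic factor, so it identifies the minimax risk up to constants.

## 1. Introduction

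Training data are often incomplete, and discarding the incomplete records may waste most of the sample; see Little and Rubin (2019) for background. Prediction with missing features has been studied through imputation (Josse et al., 2019), in linear discriminant analysis (Cai and Zhang, 2019), in linear regression (Ayme et al., 2022) and with neural networks (Ma et al., 2025).

Our subject is the nonparametric classification framework of Sell et al. (2024). There the regression function is a sum of terms, each depending on a subset of the features, and each term is learned from the records in which that subset is observed. Their main result, Theorem 1, gives the minimax excess risk up to a polylogarithmic factor. To our knowledge, theirs is the only proof in the literature. Its lower bound takes twenty lemmas and corollaries, which treat a light tailed construction, a heavy tailed construction and then an extension of both to several interaction terms. Its upper bound propagates errors through the decomposition by induction, derives a high-probability bound on the excess risk and then passes to the expectation.

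The purpose of this paper is to prove that theorem, in a slightly stronger form, by a much shorter argument. For the lower bound, we place a lattice in a translated orthant and put all the remaining mass outside that orthant. The lattice then grows until it has as much mass as the margin condition allows, first as a cube and afterwards along the coordinate with the heaviest tail. No distinction between tail regimes is needed, and small or zero sample sizes need no separate treatment. For the upper bound, Möbius inversion replaces the induction, and one number of neighbours serves for all patterns. We bound the expected risk directly, discarding a low-density set that shrinks as the regression function moves away from $1/2$. This is why no logarithm appears.

Several ingredients are borrowed. A lattice adjoining the corner of a cube was used by Reeve et al. (2021). Sell et al. (2024) added reflections in the coordinate hyperplanes, auxiliary cubes to control the marginals, and point masses to carry the other interaction terms. We keep these devices; what is new is an arrangement of them that allows a single verification. The reduction to testing is the method of Assouad (1983). The pointwise nearest neighbour analysis is standard (e.g. Chaudhuri and Dasgupta, 2014), and our dyadic summation adapts the proof of Lemma 3.1 of Audibert and Tsybakov (2007). For fully observed data, nearest neighbour rates under tail conditions were obtained by Gadat et al. (2016) and Zhao and Lai (2019); Theorem 1 of the latter is a logarithm-free bound of the same type as ours. Our proofs rely only on the three textbook inequalities stated in Section 5.

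We use the following notation. Write $[m]:=\{1,\dots,m\}$, and call the elements of $\{0,1\}^d$ *patterns*. For a pattern $\omega$, let $d_\omega:=\sum_j\omega_j$. We write $\tau\preceq\omega$ if $\tau_j\le\omega_j$ for all $j$, and $\tau\prec\omega$ if in addition $\tau\ne\omega$. For $x\in\mathbb R^d$, let $x^\omega:=x\odot\omega$, where $\odot$ is the entrywise product, and let $|x|:=(|x_1|,\dots,|x_d|)$. The Euclidean norm is $\|\cdot\|$, the standard basis vectors are $e_j$, and $\delta_z$ is the point mass at $z$. We set $\operatorname{sgn}(0):=0$.

## 2. Statistical setting and minimax results

Let $(X,Y,O)$ have distribution $Q$ on $\mathbb R^d\times\{0,1\}\times\{0,1\}^d$. Write $\mu$ for the law of $X$, and $\eta(x):=\mathbb P(Y=1\mid X=x)$. From $n$ independent copies of this triple we observe $D_n:=(X_i^{O_i},Y_i,O_i)_{i\in[n]}$. A classifier $\hat C$ is a measurable $\{0,1\}$-valued function of $D_n$ and a test point $x\in\mathbb R^d$. With $C^{\mathrm{Bayes}}:=\mathbb 1_{\{\eta\ge1/2\}}$, its excess risk is
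$$
\mathcal E(\hat C):=\int \mathbb 1_{\{\hat C(x)\ne C^{\mathrm{Bayes}}(x)\}}\,|2\eta(x)-1|\,d\mu(x).
$$

Let $\eta_\omega(x):=\mathbb P(Y=1\mid X^\omega=x^\omega)$. The anova components (cf. Efron and Stein, 1981) are defined recursively by the first identity below, and the second follows by Möbius inversion:
$$
\eta_\omega=\frac12+\sum_{\tau\preceq\omega}f_\tau,\qquad 
f_\omega=\sum_{\tau\preceq\omega}(-1)^{d_\omega-d_\tau}\Bigl(\eta_\tau-\frac12\Bigr).\tag{1}
$$
We regard these as functions on $\operatorname{supp}(\mu)$. As usual, conditions on them are required to hold for some choice of versions.

Fix $\mathcal O\subseteq\{0,1\}^d$ and a nonempty set $\Omega_\star$ of nonzero patterns that is an *antichain*, meaning that no two of its elements are comparable under $\preceq$. Let $\mathcal D:=\{\tau:\tau\preceq\omega\text{ for some }\omega\in\Omega_\star\}$. Fix also $\boldsymbol\gamma\in[0,\infty)^d$, $\boldsymbol\beta\in(0,1]^d$, $\alpha\ge0$, $c_{\mathrm E}\in[0,1/4]$ and $C_{\mathrm L},C_{\mathrm S},C_{\mathrm M}\ge1$. For $\omega\neq\mathbf 0$, put $\gamma_\omega:=\min\{\gamma_j:\omega_j=1\}$ and $\beta_\omega:=\min\{\beta_j:\omega_j=1\}$, and define the lower density
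$$
\rho_\omega(x):=\min_{o\in\mathcal O:\,\omega\preceq o}\ \inf_{r\in(0,1)}\frac{\mathbb P(\|X^\omega-x^\omega\|<r\mid O=o)}{r^{d_\omega}},
$$
where an empty minimum is $+\infty$. The five conditions below restate Definitions 1 to 5 of Sell et al. (2024).

**Definition 1.** Let $\mathcal Q'_{\mathrm{Miss}}$ be the class of distributions $Q$ with the following properties.

- **(A1)** For each $o\in\mathcal O$, we have $\mathbb P(O=o)>0$, and $\mathbb P(Y=1\mid X^\omega=x^\omega,O=o)=\eta_\omega(x)$ for all $\omega\preceq o$ and $x\in\operatorname{supp}(\mu)$.
- **(A2)** $f_\omega\equiv0$ for $\omega\notin\mathcal D$, and $\mathbb E\{f_\omega^2(X)\mid O=o\}\ge c_{\mathrm E}$ whenever $\omega\in\Omega_\star$ and $\omega\preceq o\in\mathcal O$.
- **(A3)** $\mu(\rho_\omega<\xi)\le C_{\mathrm L}\xi^{\gamma_\omega}$ for all $\omega\ne\mathbf 0$ and $\xi>0$.
- **(A4)** $|f_\omega(x)-f_\omega(x')|\le C_{\mathrm S}\|(x-x')^\omega\|^{\beta_\omega}$ for all $\omega\ne\mathbf 0$ and $x,x'\in\operatorname{supp}(\mu)$.
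- **(A5)** $\mu(|\eta-1/2|<t)\le C_{\mathrm M}t^\alpha$ for all $t>0$.

Given $o_1,\dots,o_n\in\mathcal O$, call observation $i$ an *available case* for $\omega$ if $\omega\preceq o_i$. Let $n_\omega$ be the number of such observations, and let $\mathcal N:=\{\omega:n_\omega>0\}$. The quantity of interest is
$$
\mathcal M:=\inf_{\hat C}\sup_{Q\in\mathcal Q'_{\mathrm{Miss}}}\mathbb E_Q\bigl\{\mathcal E(\hat C)\bigm| O_1=o_1,\dots,O_n=o_n\bigr\}.
$$

**Theorem 1.** *Suppose that $\gamma_\omega>\beta_\omega/d_\omega$ and $\alpha\beta_\omega\le d_\omega$ for each $\omega\in\Omega_\star$, and that*
$$
c_{\mathrm E}\le\frac1{16|\Omega_\star|},\qquad C_{\mathrm L}\ge(4d)^{(d+1)\|\boldsymbol\gamma\|_\infty},\qquad C_{\mathrm M}\ge2^\alpha.
$$
*With an empty maximum read as $0$, let*
$$
R:=\max_{\omega\in\Omega_\star\cap\mathcal N}n_\omega^{-\frac{\beta_\omega\gamma_\omega(1+\alpha)}{\gamma_\omega(2\beta_\omega+d_\omega)+\alpha\beta_\omega}}.
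$$
*There are constants $0<c<C$, independent of $n$ and $o_1,\dots,o_n$, such that*
$$
c\,\bigl(R+\mathbb 1_{\{\Omega_\star\not\subseteq\mathcal N\}}\bigr)\ \le\ \mathcal M\ \le\ C\,R+\mathbb 1_{\{\Omega_\star\not\subseteq\mathcal N\}}.
$$

This contains Theorem 1 of Sell et al. (2024). Their upper bound multiplies $R$ by a logarithmic factor that is at least $1$. They impose the same bound on $c_{\mathrm E}$ and, with extrema taken over $\Omega_\star$, they assume
$$
\min\gamma_\omega>\max\frac{\beta_\omega}{d_\omega},\qquad \max\alpha\beta_\omega\le\min d_\omega,
$$
$$
C_{\mathrm L}\ge(8d)^{(1+d)(1+\|\boldsymbol\gamma\|_\infty)},\qquad C_{\mathrm M}\ge\max\bigl(1+6\cdot4^{d/\beta_\omega}\bigr).
$$
These conditions imply ours; for the last one, note that $\alpha\le d/\beta_\omega$. As in their work, the distributions in our lower bound have $O$ independent of $(X,Y)$. The lower bound therefore also holds for data missing completely at random, and over their smaller class $\mathcal Q^+_{\mathrm{Miss}}$.

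From now on, all probabilities involving the training data are conditional on $O_1=o_1,\dots,O_n=o_n$. For $\omega\in\Omega_\star$ we write
$$
p_\omega:=2+\frac{d_\omega}{\beta_\omega}+\frac{\alpha}{\gamma_\omega},
$$
so that the term of $R$ indexed by $\omega$ is $n_\omega^{-(1+\alpha)/p_\omega}$.

## 3. A nearest neighbour classifier with a common $k$

Suppose that $\Omega_\star\subseteq\mathcal N$, and set
$$
\epsilon_\star:=\max_{\omega\in\Omega_\star}n_\omega^{-1/p_\omega}\in(0,1],\qquad k:=\lceil\epsilon_\star^{-2}\rceil.
$$
Then $R=\epsilon_\star^{1+\alpha}$. If $\tau\preceq\omega\in\Omega_\star$, then $n_\tau\ge n_\omega\ge\epsilon_\star^{-p_\omega}\ge\epsilon_\star^{-2}$, and hence $n_\tau\ge k$.

For $\tau\in\mathcal D$, including $\tau=\mathbf 0$, let $\hat\eta_\tau(x)$ be the average label of the $k$ available cases for $\tau$ with the smallest values of $\|X_i^\tau-x^\tau\|$. Ties are broken by index. Guided by (1), define
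$$
\hat\eta:=\frac12+\sum_{\omega\in\mathcal D}\sum_{\tau\preceq\omega}(-1)^{d_\omega-d_\tau}\Bigl(\hat\eta_\tau-\frac12\Bigr),\qquad \hat C_\star:=\mathbb 1_{\{\hat\eta\ge1/2\}}.\tag{2}
$$

**Proposition 2.** *Suppose that $\Omega_\star\subseteq\mathcal N$ and that $\gamma_\omega>\beta_\omega/d_\omega$ for each $\omega\in\Omega_\star$. Then $\mathbb E_Q\,\mathcal E(\hat C_\star)\le CR$ for every $Q\in\mathcal Q'_{\mathrm{Miss}}$, where $C$ depends only on the parameters of the class.*

Apart from the choice of $k$, this is the oracle rule that Sell et al. (2024) use for their Theorem 1, written in closed form. Like that rule, it depends on $\Omega_\star$, $\alpha$, $\boldsymbol\beta$ and $\boldsymbol\gamma$. Estimation of $\Omega_\star$ is the subject of their separate Theorem 2, which we do not revisit.

## 4. Proofs

### 4.1. The construction used in the lower bound

Fix any $\omega\in\Omega_\star$, and abbreviate $s:=d_\omega$, $\beta:=\beta_\omega$, $\gamma:=\gamma_\omega$ and $p:=p_\omega$. Relabel the coordinates so that $\omega=e_1+\dots+e_s$ and $\gamma_1=\gamma$. We identify $\mathbb R^s$ with $\mathbb R^s\times\{0\}^{d-s}$. Put
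$$
N:=\bigl\lceil(n_\omega\vee1)^{1/(\beta p)}\bigr\rceil,\quad \epsilon:=N^{-\beta},\quad \ell:=\epsilon^{\alpha/\gamma},\quad b:=\frac1{4d},\quad u:=b\ell N^{-s}.
$$
Since $u\epsilon^2=b\epsilon^p$, we have
$$
n_\omega u\epsilon^2\le\frac14,\qquad \frac12(n_\omega\vee1)^{-1/p}\le\epsilon\le1.\tag{3}
$$

**The feature distribution.** In $\mathbb R^s$, consider the lattice and the unit cubes
$$
H:=(3,\dots,3)+\frac1N\bigl([q]\times[q\wedge N]^{s-1}\bigr),\qquad K_0:=[2,3]^s,\qquad K_i:=[3,4]^s-2e_i\quad(i\in[s]).
$$
Here $q$ is the largest positive integer for which $u|H|\le b\epsilon^\alpha$. The value $q=1$ qualifies, because $N^{-s}=\epsilon^{s/\beta}\le\epsilon^\alpha$. Increasing $q$ by one multiplies $|H|$ by at most $2^s$, so
$$
2^{-s}b\epsilon^\alpha\le u|H|\le b\epsilon^\alpha.\tag{4}
$$

Regarding patterns as points of $\mathbb R^d$, and writing $\mathcal L_s$ for Lebesgue measure on $\mathbb R^s$, define
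$$
\lambda:=u\sum_{z\in H}\delta_z+b\sum_{i=0}^s\mathcal L_s|_{K_i}+w\sum_{\tau\in\Omega_\star}\delta_\tau,
$$
where $w$ is chosen to make the total mass $1$. The first two terms have mass at most $(s+2)b\le3/4$, so $w\ge1/(4|\Omega_\star|)$. Let $\mu$ be the law of
$$
X:=S\odot Z,\qquad\text{where $Z\sim\lambda$ and $S\sim U(\{-1,1\}^d)$ are independent.}
$$

**The regression functions.** Let $h(z):=1\wedge\max_{j\in[s]}(3-z_j)_+$. This function is $1$-Lipschitz, vanishes on $H$, and equals $1$ on $K_1,\dots,K_s$ and on $\Omega_\star$. For $\theta\in\{-1,1\}^H$ and $\tau\in\Omega_\star$, put
$$
g(z):=\begin{cases}\theta_z\epsilon,&z\in H,\\ h(z)^\beta,&z\notin H,\end{cases}
\qquad\qquad F_\tau(x):=\frac12\,g(|x^\tau|)\prod_{j:\tau_j=1}\operatorname{sgn}(x_j),
$$
and let $\eta:=1/2+\sum_{\tau\in\Omega_\star}F_\tau$.

The nonzero coordinates of any $x\in\operatorname{supp}(\mu)$ form a pattern in $\Omega_\star$. Since $\Omega_\star$ is an antichain, only the $F_\tau$ indexed by that pattern can be nonzero at $x$. Hence
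$$
|2\eta(x)-1|=\bigl|g(|x|)\bigr|\le1\qquad\text{on }\operatorname{supp}(\mu).\tag{5}
$$
Let $Q^\theta$ have feature distribution $\mu$ and regression function $\eta$, with $O$ uniform on $\mathcal O$ and independent of $(X,Y)$.

**Lemma 3.** *Each $Q^\theta$ belongs to $\mathcal Q'_{\mathrm{Miss}}$, and for every pattern $\pi$ it satisfies*
$$
\eta_\pi=\frac12+\sum_{\tau\in\Omega_\star:\,\tau\preceq\pi}F_\tau.\tag{6}
$$

*Proof.* Independence of $O$ gives (A1), and allows us to ignore the conditioning on $O$ in (A2) and (A3).

*Decomposition.* If $\tau\preceq\pi$, then $F_\tau(X)$ is a function of $X^\pi$. Otherwise, choose $j$ with $\tau_j=1$ and $\pi_j=0$. Changing the sign of $X_j$ preserves $\mu$, fixes $X^\pi$ and negates $F_\tau(X)$, so $\mathbb E\{F_\tau(X)\mid X^\pi\}=0$. This proves (6). Comparison with (1) shows that $f_\tau=F_\tau$ for $\tau\in\Omega_\star$ and that all other components vanish. On the event $\{Z=\tau\}$ we have $F_\tau^2(X)=1/4$. Thus $\mathbb EF_\tau^2(X)\ge w/4\ge c_{\mathrm E}$, and (A2) holds.

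*Smoothness.* Let $z\ne z'$ belong to $\operatorname{supp}(\lambda)$. We have $|h(z)^\beta-h(z')^\beta|\le\|z-z'\|^\beta$. If either point lies in $H$, then $\|z-z'\|\ge1/N$, so that $\epsilon\le\|z-z'\|^\beta$. Whether neither, one or both of the points lie in $H$, it follows that
$$
|g(z)-g(z')|\le2\|z-z'\|^\beta.\tag{7}
$$
Now let $x,x'\in\operatorname{supp}(\mu)$ and $\tau\in\Omega_\star$. If $\|(x-x')^\tau\|\ge1$, then (A4) holds because $|F_\tau|\le1/2$. Otherwise $x^\tau$ and $(x')^\tau$ have the same sign vector, since their nonzero coordinates have modulus at least $1$. Then $F_\tau(x)=F_\tau(x')$, unless $\tau=\omega$ and both points have pattern $\omega$. In that case (A4) follows from (7), applied to $|x|$ and $|x'|$.

*Margin.* For $t\in(0,1]$, we obtain from (4), (5) and $\alpha\le s/\beta$ that
$$
\mu(|2\eta-1|<t)= u|H|\,\mathbb 1_{\{\epsilon<t\}}+b\,\mathcal L_s\bigl(K_0\cap\{h<t^{1/\beta}\}\bigr)\le bt^\alpha+bt^{s/\beta}\le t^\alpha.
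$$
The bound $t^\alpha$ is trivial for $t>1$. Since $C_{\mathrm M}\ge2^\alpha$, this gives (A5).

*Tails.* Fix any pattern $\tau\ne\mathbf 0$. For $z\in\operatorname{supp}(\lambda)$, let $L(z):=\ell$ if $z\in H$ and $\tau_1=1$, and let $L(z):=1$ otherwise. With $W_r:=\{z':\|(z'-z)^\tau\|_\infty<r\}$, we claim that
$$
\lambda(W_r)\ge2^{-d}\,b\,L(z)\,r^{d_\tau}\qquad\text{for all }r\in(0,1).\tag{8}
$$
For $z\in\Omega_\star$, this follows from $w\ge2^{-d}b$. Every other $z$ lies in $\mathbb R^s$, where $W_r$ constrains only the coordinates in $J:=\{j\in[s]:\tau_j=1\}$. Since $|J|\le d_\tau$, it suffices to show that $\lambda(W_r)\ge bL(z)(r/2)^{|J|}$.

If $z$ agrees on $J$ with a point of some $K_i$, then $\lambda(W_r)\ge b\,\mathcal L_s(W_r\cap K_i)\ge br^{|J|}$. This covers every $z$ in the cubes. It also covers $z\in H$ when $1\notin J$, using $K_1$, and when $q\le N$ and there is some $i\in[s]\setminus J$, using $K_i$. We may therefore assume that $z\in H$, that $1\in J$, and that either $q>N$ or $J=[s]$. In particular, $L(z)=\ell$.

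- Suppose that $r\le2q/N$. Each coordinate of $H$ takes at least $q\wedge N\ge rN/2$ values, spaced $1/N$ apart, so at least $rN/2$ of them are at distance less than $r$ from the corresponding coordinate of $z$. If there are coordinates in $[s]\setminus J$, then $q>N$ and each of them takes $N$ values. Hence $\lambda(W_r)\ge u(rN/2)^{|J|}N^{s-|J|}=b\ell(r/2)^{|J|}$.
- Suppose that $r>2q/N$. Then $q<N$, so $J=[s]$, and $z\in(3,3+r/2)^s$. Hence $W_r$ contains the subset $[3-r/2,3]^s$ of $K_0$, and $\lambda(W_r)\ge b(r/2)^s$.

This proves (8). Now take $x\in\operatorname{supp}(\mu)$ and $z=|x|$. With probability at least $2^{-d}$ we have $S\odot z=x$, so $\mathbb P(\|X^\tau-x^\tau\|<r)\ge2^{-d}\lambda(W_{r/d})$. By (8),
$$
\rho_\tau(x)\ge(4d)^{-(d+1)}L(|x|).
$$
Given $\xi>0$, put $v:=(4d)^{d+1}\xi$. Then
$$
\mu(\rho_\tau<\xi)\le\lambda(L<v)\le v^{\gamma_\tau}\le C_{\mathrm L}\xi^{\gamma_\tau}.
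$$
The middle inequality is trivial if $v>1$. If $v\le1$, the set $\{L<v\}$ is empty unless $\tau_1=1$ and $\ell<v$. In that case it equals $H$, and $\lambda(H)\le\epsilon^\alpha=\ell^\gamma\le v^{\gamma}\le v^{\gamma_\tau}$, because $\gamma_\tau\le\gamma_1=\gamma$. This establishes (A3). $\square$

### 4.2. Proof of the lower bound in Theorem 1

Let $\Pi^\theta$ be the law of the training data under $Q^\theta$. Fix a classifier $\hat C$ and a point $x$ with $z:=|x|\in H$. Let $\theta$ and $\theta'$ differ only in the entry indexed by $z$.

If $\omega\not\preceq o_i$, then (6) shows that $(X_i^{o_i},Y_i)$ has the same law under $\theta$ and $\theta'$, since only $F_\omega$ depends on $\theta$. If $\omega\preceq o_i$, the two conditional laws of $Y_i$ given $X_i^{o_i}$ differ only on the event $\{|X_i^\omega|=z\}$. This event has probability $u$, and on it the two success probabilities are $(1\pm\epsilon)/2$. The Hellinger affinity for such an observation is therefore
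$$
1-u+u\sqrt{1-\epsilon^2}\ge1-u\epsilon^2.
$$

Write $C^\theta$ for the Bayes classifier under $Q^\theta$. Since $C^\theta(x)\ne C^{\theta'}(x)$, Lemma 5(iii) and (3) give
$$
\Pi^\theta\bigl\{\hat C(x)\ne C^\theta(x)\bigr\}+\Pi^{\theta'}\bigl\{\hat C(x)\ne C^{\theta'}(x)\bigr\}\ge\frac12(1-u\epsilon^2)^{2n_\omega}\ge\frac12(1-2n_\omega u\epsilon^2)\ge\frac14.
$$
So the probability of disagreeing with the Bayes classifier at $x$, averaged over $\theta$, is at least $1/8$. The points $x$ with $|x|\in H$ have total mass $u|H|$, and $|2\eta-1|=\epsilon$ at each of them. By Lemma 3, (4) and (3),
$$
\mathcal M\ge\frac{\epsilon\,u|H|}8\ge\frac{\epsilon^{1+\alpha}}{2^{d+5}d}\ge\frac{(n_\omega\vee1)^{-(1+\alpha)/p_\omega}}{2^{d+\alpha+6}\,d}.
$$
This holds for every $\omega\in\Omega_\star$, and the maximum of the last numerator over $\Omega_\star$ equals $R\vee\mathbb 1_{\{\Omega_\star\not\subseteq\mathcal N\}}$. The lower bound follows with $c:=2^{-(d+\alpha+7)}/d$. $\square$

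### 4.3. Proof of the upper bound in Theorem 1

The excess risk never exceeds $1$, so it suffices to prove Proposition 2. Assume its hypotheses, fix $Q\in\mathcal Q'_{\mathrm{Miss}}$, and let $A:=3^d(1+2^dC_{\mathrm S})$.

**Lemma 4.** *Suppose that $t\in(0,1)$ and $x\in\operatorname{supp}(\mu)$ satisfy*
$$
n_\omega\,\rho_\omega(x)\,t^{d_\omega/\beta_\omega}\ge2k\qquad\text{for all }\omega\in\Omega_\star.\tag{9}
$$
*Then $\mathbb P\{|\hat\eta(x)-\eta(x)|\ge At\}\le3\cdot2^de^{-kt^2/4}$.*

*Proof.* Fix $\tau\in\mathcal D$, choose $\omega\in\Omega_\star$ with $\tau\preceq\omega$, and let $r:=t^{1/\beta_\omega}<1$. The number of available cases for $\omega$ with $\|X_i^\omega-x^\omega\|<r$ is a sum of independent Bernoulli variables, whose mean is at least $2k$ by (9). By Lemma 5(i), this number is at least $k$ outside an event of probability at most $e^{-k/4}$.

Each of these cases is also available for $\tau$ and satisfies $\|X_i^\tau-x^\tau\|<r$. Outside the exceptional event, the same inequality therefore holds for all $k$ neighbours used by $\hat\eta_\tau(x)$. Since $X_i\in\operatorname{supp}(\mu)$ almost surely, (1) and (A4) give, for each of these neighbours,
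$$
|\eta_\tau(X_i)-\eta_\tau(x)|\le\sum_{\mathbf 0\ne\pi\preceq\tau}C_{\mathrm S}r^{\beta_\pi}\le2^dC_{\mathrm S}t.
$$

Conditionally on the vectors $X_i^\tau$ of all available cases for $\tau$, the neighbours are fixed, and by (A1) their labels are independent with means $\eta_\tau(X_i)$. Lemma 5(ii) now yields
$$
\mathbb P\bigl\{|\hat\eta_\tau(x)-\eta_\tau(x)|\ge(1+2^dC_{\mathrm S})t\bigr\}\le e^{-k/4}+2e^{-2kt^2}\le3e^{-kt^2/4}.
$$

By (1) and (A2), replacing each $\hat\eta_\tau$ in (2) by $\eta_\tau$ produces $\eta$. The double sum has at most $3^d$ terms, so $|\hat\eta-\eta|\le3^d\max_{\tau\in\mathcal D}|\hat\eta_\tau-\eta_\tau|$. A union bound over $\tau$ completes the proof. $\square$

*Proof of Proposition 2.* For integers $j\ge0$, let $t_j:=2^j\epsilon_\star$, and let $B_j$ be the set of $x$ at which (9) fails with $t=t_j$. Recall that $k\le2\epsilon_\star^{-2}$ and $n_\omega\ge\epsilon_\star^{-p_\omega}$. Each $x\in B_j$ therefore satisfies
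$$
\rho_\omega(x)<4\,\epsilon_\star^{\alpha/\gamma_\omega}\,2^{-jd_\omega/\beta_\omega}\qquad\text{for some }\omega\in\Omega_\star.
$$
With $\kappa:=\min_{\omega\in\Omega_\star}\gamma_\omega d_\omega/\beta_\omega>1$, condition (A3) gives
$$
\mu(B_j)\le2^d4^{\|\boldsymbol\gamma\|_\infty}C_{\mathrm L}\,\epsilon_\star^\alpha\,2^{-j\kappa}.
$$

Partition $\operatorname{supp}(\mu)$ into $\{|\eta-1/2|<A\epsilon_\star\}$ and the sets $G_j:=\{At_j\le|\eta-1/2|<2At_j\}$. If $G_j$ is nonempty, then $t_j<1$. At a point $x\in G_j$, disagreement between $\hat C_\star$ and $C^{\mathrm{Bayes}}$ forces $|\hat\eta(x)-\eta(x)|\ge At_j$. Since $kt_j^2\ge4^j$, Lemma 4 bounds the probability of this by $3\cdot2^d\exp(-4^{j-1})$ whenever $x\notin B_j$. By Fubini's theorem and (A5),
$$
\begin{aligned}
\mathbb E_Q\,\mathcal E(\hat C_\star)&\le2C_{\mathrm M}(A\epsilon_\star)^{1+\alpha}+\sum_{j\ge0}4At_j\Bigl\{\mu(B_j)+3\cdot2^d\exp(-4^{j-1})\,C_{\mathrm M}(2At_j)^\alpha\Bigr\}\\
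&\le C'\epsilon_\star^{1+\alpha}\Bigl\{1+\sum_{j\ge0}2^{-j(\kappa-1)}+\sum_{j\ge0}2^{j(1+\alpha)}\exp(-4^{j-1})\Bigr\},
\end{aligned}
$$
where $C'$ depends only on the parameters of the class. Both series converge, and $\epsilon_\star^{1+\alpha}=R$. $\square$

## 5. Auxiliary results

The Hellinger affinity of two distributions with densities $\phi$ and $\phi'$, with respect to a common measure, is $\int\sqrt{\phi\phi'}$.

**Lemma 5.**

*(i) If $V$ is a sum of independent Bernoulli variables, then $\mathbb P(V\le\mathbb EV/2)\le e^{-\mathbb EV/8}$.*

*(ii) If $\bar V$ is the average of $k$ independent $[0,1]$-valued variables, then $\mathbb P(|\bar V-\mathbb E\bar V|\ge t)\le2e^{-2kt^2}$ for all $t>0$.*

*(iii) If $\Pi=\bigotimes_iP_i$ and $\Pi'=\bigotimes_iP_i'$, where $P_i$ and $P_i'$ have Hellinger affinity $a_i$, then $\Pi(E)+\Pi'(E^c)\ge\frac12\prod_ia_i^2$ for every event $E$.*

*Proof.* Part (i) is the multiplicative Chernoff bound (Mitzenmacher and Upfal, 2005, Chapter 4), and (ii) is the inequality of Hoeffding (1963). Part (iii) is Le Cam's inequality (see Tsybakov, 2009, Section 2.4). Indeed, if $\phi,\phi'$ are densities of $\Pi,\Pi'$, then the Cauchy–Schwarz inequality gives
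$$
\prod_ia_i^2=\Bigl(\int\sqrt{\phi\phi'}\Bigr)^2\le\int(\phi\vee\phi')\int(\phi\wedge\phi')\le2\{\Pi(E)+\Pi'(E^c)\}.\qquad\square
$$

## References

Assouad, P. (1983). Deux remarques sur l'estimation. *C. R. Acad. Sci. Paris Sér. I Math.*, 296:1021–1024.

Audibert, J.-Y. and Tsybakov, A. B. (2007). Fast learning rates for plug-in classifiers. *Ann. Statist.*, 35(2):608–633.

Ayme, A., Boyer, C., Dieuleveut, A., and Scornet, E. (2022). Near-optimal rate of consistency for linear models with missing values. In *International Conference on Machine Learning*, pages 1211–1243. PMLR.

Cai, T. T. and Zhang, L. (2019). High-dimensional linear discriminant analysis: optimality, adaptive algorithm and missing data. *J. Roy. Statist. Soc. Ser. B*, 81(4):675–705.

Chaudhuri, K. and Dasgupta, S. (2014). Rates of convergence for nearest neighbor classification. *Advances in Neural Information Processing Systems*, 27.

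Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.*, 9(3):586–596.

Gadat, S., Klein, T., and Marteau, C. (2016). Classification in general finite dimensional spaces with the $k$-nearest neighbor rule. *Ann. Statist.*, 44(3):982–1009.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.*, 58:13–30.

Josse, J., Prost, N., Scornet, E., and Varoquaux, G. (2019). On the consistency of supervised learning with missing values. arXiv:1902.06931.

Little, R. J. and Rubin, D. B. (2019). *Statistical Analysis with Missing Data*. John Wiley & Sons.

Ma, T., Wang, T., and Samworth, R. J. (2025). Deep learning with missing data. arXiv:2504.15388.

Mitzenmacher, M. and Upfal, E. (2005). *Probability and Computing*. Cambridge University Press.

Reeve, H. W. J., Cannings, T. I., and Samworth, R. J. (2021). Adaptive transfer learning. *Ann. Statist.*, 49(6):3618–3649.

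Sell, T., Berrett, T. B., and Cannings, T. I. (2024). Nonparametric classification with missing data. *Ann. Statist.*, 52:1178–1200. arXiv:2305.11672.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Zhao, P. and Lai, L. (2019). Minimax rate optimal adaptive nearest neighbor classification and regression. arXiv:1910.10513.
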